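# Frames and Riesz sequences in lattice orbits: a short proof by characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekka and Enstad determined when a square-integrable projective representation, restricted to a lattice, has an orbit that is a frame or a Riesz sequence. Their proofs use the dimension theory of von Neumann algebras. We give a short Hilbert space proof, modelled on the character theory of finite groups, with no extra assumption on the lattice or the cocycle. The same argument gives the formula for the centre-valued dimension.

## 1. Introduction

### The theorem

Let $G$ be a second countable unimodular locally compact group with a normalized Borel 2-cocycle $\sigma$. Let $(\pi,H_\pi)$ be an irreducible square-integrable $\sigma$-representation, so that $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$. Inner products are linear in the first variable. Fix a unit vector $\eta\in H_\pi$. The formal dimension $d_\pi$ is defined by the orthogonality relation

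$$
d_\pi\int_G|\langle\xi,\pi(x)\eta\rangle|^2\,dx=\|\xi\|^2\qquad(\xi\in H_\pi).\tag{1}
$$

Let $\Gamma\subset G$ be a lattice. Choose a Borel set $B$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma B$. Its measure is $\operatorname{vol}(G/\Gamma)<\infty$.

On $\ell^2=\ell^2(\Gamma)$ put $\lambda(\gamma)\delta_\beta=\sigma(\gamma,\beta)\delta_{\gamma\beta}$, and let $L(\Gamma,\sigma)=\lambda(\Gamma)''$. Twisted convolution is the pointwise sum $\psi*f=\sum_\gamma\psi(\gamma)\lambda(\gamma)f$. A function $\psi$ on $\Gamma$ is *$\sigma$-positive definite*, written $\psi\succeq0$, if

$$
\langle\psi*f,f\rangle=\sum_{\beta,\gamma}\sigma(\gamma\beta^{-1},\beta)\,\psi(\gamma\beta^{-1})f(\beta)\overline{f(\gamma)}\ \ge 0
$$

for every finitely supported $f$.

Let $C_\gamma$ and $\Gamma_\gamma$ be the conjugacy class and the centralizer of $\gamma$ in $\Gamma$. Call $\gamma$ *good* if $C_\gamma$ is finite and $\gamma$ is $\sigma$-regular, meaning that $\sigma(\gamma,\beta)=\sigma(\beta,\gamma)$ for all $\beta\in\Gamma_\gamma$. For good $\gamma$ put

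$$
\phi(\gamma)=\frac{d_\pi}{|C_\gamma|}\int_{\Gamma_\gamma\backslash G}\overline{\sigma(\gamma,y)}\,\sigma(y,y^{-1}\gamma y)\,\langle\eta,\pi(y^{-1}\gamma y)\eta\rangle\,dy,
$$

and put $\phi(\gamma)=0$ otherwise. The integrand is constant on the cosets $\Gamma_\gamma y$. This coset space is written $G/\Gamma_\gamma$ in [6].

**Theorem A** (Enstad [6, Theorem 1.3]).

1. *Some orbit $\pi(\Gamma)g$ is a frame for $H_\pi$ if and only if $\delta_e-\phi\succeq0$.*
2. *Some orbit $\pi(\Gamma)g$ is a Riesz sequence if and only if $\phi-\delta_e\succeq0$.*
3. *The representation $\pi|_\Gamma$ extends to make $H_\pi$ a Hilbert $L(\Gamma,\sigma)$-module. Its centre-valued von Neumann dimension is the possibly unbounded operator of twisted convolution with $\phi$.*

### Previous proofs

The scalar dimension formula goes back to Atiyah and Schmid [2]. Bekka [3] proved parts 1 and 3 for $\sigma=1$, and Enstad [6] adapted his method to obtain the full theorem. Later papers such as [4, 7] use these results.

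Romero and van Velthoven [10] gave an elementary proof of parts 1 and 2 under Kleppner's condition, which says that $e$ is the only good element. They point out that their arguments fall short of Bekka's general theorem. The elementary refinement in [11] concerns necessary conditions only. I know of no proof of Theorem A in full other than the Bekka–Enstad one.

### What is new

The contribution is the proof. We attach an explicit *character* $\chi_H$ to each $\sigma$-representation $H$ of $\Gamma$ that has a Parseval system, as defined in §3. We then prove the following directly.

**Theorem B.** *Let $H$ and $K$ be $\sigma$-representations of a countable group, each with a Parseval system. Then $H$ is equivalent to a subrepresentation of $K$ if and only if $\chi_K-\chi_H\succeq0$. They are equivalent if and only if $\chi_H=\chi_K$.*

Parts 1 and 2 follow because $\chi_{\ell^2}=\delta_e$ and $\chi_{H_\pi}=\phi$. The tools are Parseval's identity, square roots and polar decomposition of bounded operators, the least-norm point of a closed convex set, and Zorn's lemma. Von Neumann algebras appear only in part 3, whose statement mentions them.

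The following ingredients of [6] are not needed anywhere:

- the theory of finite projections in a semifinite algebra and their comparison by extended centre-valued traces (Propositions 2.1 and 2.3);
- the commutation theorem for the twisted regular representations;
- the cocycle identities of Lemma 3.1;
- the formula for the centre-valued trace of a group element (Proposition 3.2);
- the separate argument for Riesz bases (Proposition 5.2).

The individual devices are classical. Least-norm averaging is due to Alaoglu and Birkhoff [1]. Twisted conjugation on $\ell^2$ is used in [10], and the link between class functions and the centre-valued trace is well known (see, e.g., [8]). The maximality argument is that of Murray and von Neumann [9]. Expansion over a fundamental domain occurs in [2, 3, 6], and related Gabor windows occur in [5]. Our character is an analogue of the Hattori–Stallings rank.

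## 2. Notation and three standard facts

Below, a *representation* is a unitary $\sigma$-representation of the countable group $\Gamma$ on a separable Hilbert space. We denote every action by $\pi$, except $\lambda$ on $\ell^2$. An *intertwiner* is a bounded operator commuting with the actions. Let $N=\lambda(\Gamma)'$ be the algebra of intertwiners $\ell^2\to\ell^2$. Write $H\le K$ if there is an isometric intertwiner $H\to K$.

Since $\pi(\gamma)^*=\overline{\sigma(\gamma,\gamma^{-1})}\pi(\gamma^{-1})$, orthogonal complements of invariant subspaces are invariant. For the same reason, adjoints, positive square roots and polar parts of intertwiners are intertwiners.

For a vector $g\in H$ define

$$
(V_g\xi)(\gamma)=\langle\xi,\pi(\gamma)g\rangle,\qquad c_g=V_gg .
$$

Call $g$ a *Bessel vector* if $V_g$ is a bounded operator $H\to\ell^2$.

**(F1) Orbits and embeddings.** *Some orbit in $H$ is a frame if and only if $H\le\ell^2$. Some orbit is a Riesz sequence if and only if $\ell^2\le H$.*

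Indeed, if $g$ is Bessel then $V_g^*\delta_\gamma=\pi(\gamma)g$, so $V_g^*$ is an intertwiner. Conversely, every intertwiner $S:\ell^2\to H$ equals $V_g^*$ for $g=S\delta_e$. By definition, $\pi(\Gamma)g$ is a frame when $V_g$ is bounded and bounded below, and a Riesz sequence when $V_g^*$ is. Finally, the polar part of an intertwiner that is bounded below is an isometry.

**(F2) Domination.** *Every $c_u$ is $\sigma$-positive definite. If $c_v-c_u\succeq0$, then some intertwiner maps $v$ to $u$.*

Indeed, $\pi(\gamma\beta^{-1})=\sigma(\gamma\beta^{-1},\beta)\pi(\gamma)\pi(\beta)^*$, so for finitely supported $f$,

$$
\langle c_u*f,f\rangle=\Big\|\sum_\gamma\overline{f(\gamma)}\,\pi(\gamma)^*u\Big\|^2 .
$$

If $c_v-c_u\succeq0$, then $\pi(\gamma)v\mapsto\pi(\gamma)u$ therefore extends to a contractive intertwiner on the closed span of $\pi(\Gamma)v$. Extend it by zero on the orthogonal complement.

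**(F3) Conjugation.** *For every vector $h$ and all group elements $\gamma,y$,*

$$
\langle\pi(y)h,\pi(\gamma)\pi(y)h\rangle=\overline{\sigma(\gamma,y)}\,\sigma(y,y^{-1}\gamma y)\,\langle h,\pi(y^{-1}\gamma y)h\rangle .
$$

To see this, write both $\pi(\gamma)\pi(y)$ and $\pi(y)\pi(y^{-1}\gamma y)$ as multiples of $\pi(\gamma y)$. The identity holds for representations of $G$ as well as of $\Gamma$.

## 3. Characters

A *Parseval system* for $H$ is a sequence $(g_i)$ in $H$, with zero terms allowed, such that

$$
\sum_i\|g_i\|^2<\infty\qquad\text{and}\qquad\sum_{i,\gamma}|\langle\xi,\pi(\gamma)g_i\rangle|^2=\|\xi\|^2\quad(\xi\in H).
$$

Each $g_i$ is then a Bessel vector. Projecting a Parseval system onto a subrepresentation gives a Parseval system for it. Joining systems for $H$ and $K$ gives one for $H\oplus K$.

If $\gamma$ is good, then $\pi(\gamma)$ commutes with $\pi(\Gamma_\gamma)$. Hence $\pi(\beta)^*\pi(\gamma)\pi(\beta)$ depends only on the coset $\Gamma_\gamma\beta$. Write $\Gamma=\bigsqcup_{j=1}^k\Gamma_\gamma\beta_j$, where $k=|C_\gamma|$, and form the class average

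$$
A_\gamma=\frac1k\sum_{j=1}^k\pi(\beta_j)^*\pi(\gamma)\pi(\beta_j).
$$

Conjugation by $\pi(\beta)$ permutes the summands, so $A_\gamma$ is an intertwiner. If $\gamma$ is not good, put $A_\gamma=0$. The *character* of $H$ is

$$
\chi_H(\gamma)=\sum_i\langle g_i,A_\gamma g_i\rangle .
$$

For a finite group this is the usual character, conjugated and divided by $|\Gamma|$.

**Lemma 1.** *The character does not depend on the Parseval system.*

*Proof.* Let $(h_j)$ be another Parseval system and put $A=A_\gamma$. The vectors $\pi(\beta)^*g_i$ are the vectors $\pi(\beta)g_i$ up to order and phases, so they also form a Parseval frame. Thus

$$
\begin{aligned}
\sum_i\langle g_i,Ag_i\rangle
&=\sum_{i,j,\beta}\langle g_i,\pi(\beta)h_j\rangle\langle\pi(\beta)h_j,Ag_i\rangle\\
&=\sum_{j,i,\beta}\langle A^*h_j,\pi(\beta)^*g_i\rangle\langle\pi(\beta)^*g_i,h_j\rangle
=\sum_j\langle h_j,Ah_j\rangle .
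\end{aligned}
$$

By Cauchy–Schwarz, the triple sum is absolutely bounded by $\sum_i\|g_i\|\|Ag_i\|<\infty$. ∎

Consequently, equivalent representations have the same character, and $\chi_{H\oplus K}=\chi_H+\chi_K$. The value $\chi_H(e)=\sum_i\|g_i\|^2$ is zero only if $H=0$. The single vector $\delta_e$ is a Parseval system for $\ell^2$, and $\langle\delta_\beta,\lambda(\gamma)\delta_\beta\rangle=\delta_e(\gamma)$, so $\chi_{\ell^2}=\delta_e$.

**Lemma 2.** *The representation $H_\pi$ has a Parseval system, and $\chi_{H_\pi}=\phi$.*

*Proof.* The function $F(y)=d_\pi^{1/2}\pi(y)\eta$ belongs to $L^2(B;H_\pi)$. Expand it as $F=\sum_ie_i\otimes g_i$, where $(e_i)$ is an orthonormal basis of $L^2(B)$ and $g_i\in H_\pi$. For any bounded operator $A$ on $H_\pi$, computing $\langle F,AF\rangle$ gives

$$
\sum_i\langle g_i,Ag_i\rangle=d_\pi\int_B\langle\pi(y)\eta,A\pi(y)\eta\rangle\,dy .
$$

We use this three times. First, $A=I$ gives $\sum_i\|g_i\|^2=d_\pi\operatorname{vol}(G/\Gamma)<\infty$.

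Second, $A=\langle\,\cdot\,,\zeta\rangle\zeta$ with $\zeta=\pi(\gamma)^*\xi$ gives

$$
\sum_i|\langle\xi,\pi(\gamma)g_i\rangle|^2=d_\pi\int_{\gamma B}|\langle\xi,\pi(x)\eta\rangle|^2\,dx .
$$

Summing over $\gamma$ and using (1) shows that $(g_i)$ is a Parseval system.

Third, $A=A_\gamma$ with $\gamma$ good gives

$$
\chi_{H_\pi}(\gamma)=\frac{d_\pi}{k}\int_{\beta_1B\,\sqcup\dots\sqcup\,\beta_kB}\langle\pi(y)\eta,\pi(\gamma)\pi(y)\eta\rangle\,dy .
$$

The integrand depends only on $\Gamma_\gamma y$. The domain meets each such coset exactly once, because $\Gamma=\bigsqcup_j\Gamma_\gamma\beta_j$. By (F3), the right side is $\phi(\gamma)$. Both functions vanish at all other $\gamma$. ∎

In particular, $\phi$ does not depend on $\eta$.

## 4. Characters detect subrepresentations

Let $\mathcal E_H\subset\ell^2$ be the closed span of the ranges of all intertwiners $H\to\ell^2$. Every operator in $N$ maps $\mathcal E_H$ into itself. We also have Schur orthogonality:

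$$
\text{if the only intertwiner }H\to K\text{ is }0,\text{ then }\mathcal E_H\perp\mathcal E_K.\tag{2}
$$

Indeed, in that case $T^*S=0$ for all intertwiners $S:H\to\ell^2$ and $T:K\to\ell^2$.

**Lemma 3.** *Let $g\in H$ be a Bessel vector. Then there is $u\in\mathcal E_H$ with $c_u(\gamma)=\langle g,A_\gamma g\rangle$ for all $\gamma$.*

*Proof. Step 1: average.* For $\beta\in\Gamma$ define a unitary $\alpha_\beta$ on $\ell^2$ by

$$
(\alpha_\beta f)(\gamma)=\overline{\sigma(\gamma,\beta)}\,\sigma(\beta,\beta^{-1}\gamma\beta)\,f(\beta^{-1}\gamma\beta).
$$

By (F3), $\alpha_\beta c_h=c_{\pi(\beta)h}$. Multiplying $h$ by a phase does not change $c_h$. Hence every $\alpha_\beta$ preserves the closed convex hull $Q\subset\ell^2$ of $\{c_h:h\in\pi(\Gamma)g\}$, and so fixes its unique element $\psi$ of least norm. We claim that

$$
\psi(\gamma)=\langle g,A_\gamma g\rangle .\tag{3}
$$

The function $|\psi|$ is square-summable and constant on conjugacy classes, so it vanishes on the infinite ones. For $\beta\in\Gamma_\gamma$ we have $\psi(\gamma)=\overline{\sigma(\gamma,\beta)}\sigma(\beta,\gamma)\psi(\gamma)$, so $\psi(\gamma)=0$ unless $\gamma$ is $\sigma$-regular. This proves (3) when $\gamma$ is not good.

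For good $\gamma$, consider the continuous linear functional $f\mapsto\frac1k\sum_j(\alpha_{\beta_j}f)(\gamma)$. It sends $c_h$ to $\langle h,A_\gamma h\rangle$. For $h\in\pi(\Gamma)g$ this equals $\langle g,A_\gamma g\rangle$, because $A_\gamma$ is an intertwiner. So the functional has this constant value on $Q$. Its value at $\psi$ is $\psi(\gamma)$, which proves (3).

*Step 2: take a square root.* For $h\in\pi(\Gamma)g$, the positive operator $V_hV_h^*\in N$ has range in $\mathcal E_H$ and sends $\delta_e$ to $c_h$. Its norm is $\|V_g\|^2$, since $h$ and $g$ have the same orbit up to order and phases.

Choose convex combinations $R_n$ of these operators with $R_n\delta_e\to\psi$. They are uniformly bounded, and $R_n\delta_\gamma=\lambda(\gamma)R_n\delta_e$ converges for every $\gamma$. Hence $R_n$ converges strongly to a positive operator $D\in N$ with $D\delta_e=\psi$ and with range in $\mathcal E_H$.

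Put $u=D^{1/2}\delta_e$. Then $u\in\overline{\operatorname{ran}D}\subset\mathcal E_H$, and

$$
c_u(\gamma)=\langle D^{1/2}\delta_e,D^{1/2}\delta_\gamma\rangle=\psi(\gamma).\qquad∎
$$

Applying Lemma 3 to each member of a Parseval system gives

$$
\chi_H=\sum_ic_{u_i},\qquad u_i\in\mathcal E_H,\qquad\sum_i\|u_i\|^2=\chi_H(e).\tag{4}
$$

In particular, $\chi_H\succeq0$ by (F2).

**Proof of Theorem B.** If $K\cong H\oplus H'$, then $\chi_K-\chi_H=\chi_{H'}\succeq0$.

Conversely, suppose that $\chi_K-\chi_H\succeq0$. By Zorn's lemma, there is a unitary intertwiner from a subrepresentation of $H$ onto a subrepresentation of $K$ that has no proper extension of this kind. Let $H_1$ and $K_1$ be the orthogonal complements of these two subrepresentations. We must show that $H_1=0$.

The polar part of a nonzero intertwiner $H_1\to K_1$ would provide a proper extension. So there is no such intertwiner, and $\mathcal E_{H_1}\perp\mathcal E_{K_1}$ by (2).

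By (4), write $\chi_{H_1}=c_u$ and $\chi_{K_1}=c_v$. Here $u=(u_i)$ and $v=(v_j)$ are vectors in $\bigoplus_{\mathbb N}\ell^2$, with $u_i\in\mathcal E_{H_1}$ and $v_j\in\mathcal E_{K_1}$. The characters of the two matched subrepresentations cancel, so

$$
c_v-c_u=\chi_K-\chi_H\succeq0 .
$$

By (F2), $u=Xv$ for an intertwiner $X$. Its matrix entries $X_{ij}$ lie in $N$, so

$$
u_i=\sum_jX_{ij}v_j\in\mathcal E_{H_1}\cap\mathcal E_{K_1}=\{0\}.
$$

Thus $\chi_{H_1}(e)=0$. Hence $H_1=0$ and $H\le K$.

If moreover $\chi_H=\chi_K$, then $\chi_{K_1}=0$, so $K_1=0$ and $H\cong K$. ∎

**Proof of Theorem A, parts 1 and 2.** By (F1), the two existence statements mean $H_\pi\le\ell^2$ and $\ell^2\le H_\pi$, respectively. Apply Theorem B with $\chi_{H_\pi}=\phi$ and $\chi_{\ell^2}=\delta_e$. ∎

## 5. The centre-valued dimension

We recall the definitions in part 3. Put $M=L(\Gamma,\sigma)$, so that $M'=N$. A Hilbert $M$-module is a Hilbert space with a normal unital $*$-representation of $M$. If the module is realized as the range of a projection $p=(p_{ij})$ on $\bigoplus_{\mathbb N}\ell^2$ with entries in $N$, its centre-valued dimension is

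$$
\operatorname{cdim}=\sum_i\operatorname{Tr}(p_{ii}).
$$

Here $\operatorname{Tr}$ is the centre-valued trace of $N$. We use only defining properties: it is linear and normal, it satisfies $\operatorname{Tr}(XY)=\operatorname{Tr}(YX)$, and it fixes the centre.

**Proof of Theorem A, part 3.** Let $(g_i)$ be a Parseval system for $H_\pi$. Then $V\xi=(V_{g_i}\xi)_i$ is an isometric intertwiner into $\bigoplus_{\mathbb N}\ell^2$. The projection $p=VV^*$ has entries $V_{g_i}V_{g_j}^*\in N$, so it commutes with the diagonal action of $M$. Hence $a\mapsto V^*(a\oplus a\oplus\cdots)V$ is a normal unital $*$-representation of $M$ extending $\pi|_\Gamma$.

Fix $g=g_i$, and let $\psi$, $R_n$ and $D$ be as in the proof of Lemma 3. We show that $\operatorname{Tr}(V_gV_g^*)=D$.

*The operator $D$ is convolution with $\psi$.* The identity $\alpha_\beta\psi=\psi$ says that $\lambda(\beta)\psi=\psi*\delta_\beta$, as one sees by evaluating both sides at $\gamma\beta$. So $Df=\psi*f$ for $f=\delta_\beta$. The same holds for all $f\in\ell^2$, because each coordinate of either side is continuous in $f$.

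*The operator $D$ is central in $N$.* For $X\in N$,

$$
XD\delta_e=X\sum_\gamma\psi(\gamma)\lambda(\gamma)\delta_e=\psi*X\delta_e=DX\delta_e ,
$$

and an element of $N$ is determined by its value at $\delta_e$.

*The operators $D$ and $V_gV_g^*$ have the same trace.* For $h=\pi(\beta)g$ we have $V_h^*=V_g^*W$, where $W\in N$ is the unitary $\delta_\gamma\mapsto\lambda(\gamma)\delta_\beta$. Thus $V_hV_h^*=W^*V_gV_g^*W$, and so $\operatorname{Tr}(R_n)=\operatorname{Tr}(V_gV_g^*)$ for all $n$. Normality gives $\operatorname{Tr}(V_gV_g^*)=\operatorname{Tr}(D)=D$.

Restoring the index $i$, we obtain

$$
\operatorname{cdim}H_\pi=\sum_iD_i,\qquad D_if=\psi_i*f\quad(f\in\ell^2),\qquad\sum_i\psi_i=\phi .
$$

The last equality follows from (3) and Lemma 2. That series converges uniformly, since $|\psi_i|\le\|g_i\|^2$. This is the assertion that $\operatorname{cdim}H_\pi$ is convolution with $\phi$, in the sense of [6, §4.3]. ∎

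**Remark on domains.** The unbounded operator can also be described from $\phi$ alone. The sum $\Delta=\sum_iD_i$ is the positive self-adjoint operator of the closed form $\sum_i\langle D_if,f\rangle$. On finitely supported functions this form equals $\langle\phi*f,f\rangle$, and these functions are a core for it.

To check the last point, note that $S=(1+\Delta)^{1/2}$ commutes with $\lambda(\Gamma)$ and with the unitaries of $N$. The projection $P$ onto $\{S\delta_\gamma:\gamma\in\Gamma\}^\perp$ therefore lies in $N$, and $P\delta_e=S^{-1}PS\delta_e=0$. So $P=0$, which is the core property.

## 6. Consequences

The multiwindow super version and the abelian case [6, Theorems 5.3 and 1.4] follow at once.

**Corollary 4.** *Let $m,n\ge1$. There are $n$ vectors in $H_\pi^m$ whose $\Gamma$-orbits together form*

- *a frame if and only if $n\delta_e-m\phi\succeq0$;*
- *a Riesz sequence if and only if $m\phi-n\delta_e\succeq0$;*
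- *a Riesz basis if and only if $m\phi=n\delta_e$.*

*Proof.* The intertwiners $(\ell^2)^n\to H_\pi^m$ are exactly the bounded synthesis operators of such systems. As in (F1), the three properties therefore mean $H_\pi^m\le(\ell^2)^n$, $(\ell^2)^n\le H_\pi^m$ and $H_\pi^m\cong(\ell^2)^n$, respectively. The characters are $m\phi$ and $n\delta_e$, so Theorem B applies. ∎

**Corollary 5.** *Suppose that $G$ is abelian and that $(G,\sigma)$ satisfies Kleppner's condition: for every $x\ne e$ there is $y\in G$ with $\sigma(x,y)\ne\sigma(y,x)$. Then $\phi=t\delta_e$ and $\operatorname{cdim}H_\pi=tI$, where $t=d_\pi\operatorname{vol}(G/\Gamma)$. The conditions in Corollary 4 become $t\le n/m$, $t\ge n/m$ and $t=n/m$.*

*Proof.* We have $\phi(e)=t$. Let $\gamma\ne e$ be good, and put $\omega(y)=\sigma(\gamma,y)\overline{\sigma(y,\gamma)}$. The identity $\pi(y)^*\pi(\gamma)\pi(y)=\omega(y)\pi(\gamma)$ shows that $\omega$ is multiplicative. It is trivial on $\Gamma$ and nontrivial on $G$. By translation invariance,

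$$
\phi(\gamma)=d_\pi\langle\eta,\pi(\gamma)\eta\rangle\int_{G/\Gamma}\overline{\omega(y)}\,dy=0.\qquad∎
$$

Irreducibility was used only through (1). All the results therefore hold for any measurable $\sigma$-representation of $G$ that has a unit vector $\eta$ and a constant $d_\pi$ satisfying (1).
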